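\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\im{\operatorname{Im}}
\def\rea{\operatorname{Re}}
\def\id{\operatorname{id}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\E{\mathbb E}

\title[Proper mappings of the tetrablock]{Proper holomorphic mappings of the tetrablock into $\mathbb C$-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a holomorphic mapping of the tetrablock into a $\C$-convex domain of any dimension, containing no complex line, is proper if and only if it has a linear fractional left inverse. No boundary regularity is assumed, and properness is needed only on a boundary set of positive measure. The same holds for the $2$-proper images of all Lie balls of dimension at least three.

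As applications we find all proper holomorphic mappings between these domains, and we prove that none of them maps properly into a bounded convex domain.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A domain $G\subset\C^N$ is called \emph{$\C$-convex} if each of its non-empty intersections with a complex line is connected and simply connected. We call $G$ \emph{non-degenerate} if it contains no complex line. A mapping on $G$ is \emph{linear fractional} if it has the form $(a_1/a_0,\ldots,a_n/a_0)$, where the $a_j$ are complex affine functions and $a_0$ has no zeros in $G$.

Let $\mathcal R_{II}$ be the set of symmetric $2\times2$ complex matrices of operator norm less than $1$. Its image under $\Pi(z)=(z_{1,1},z_{2,2},\det z)$ is the \emph{tetrablock} $\E$, introduced in \cite{AWY}.

Kosi\'nski \cite{Kos} proved that every proper holomorphic self-mapping of $\E$ is an automorphism. This was later extended to the $2$-proper images of Lie balls \cite{GZ} and to the hexablock \cite{BSS}. For general targets there is a theorem of Mok, Ng and Tu \cite{MNT}: a proper holomorphic mapping of an irreducible bounded symmetric domain of rank at least two is a quotient by a finite group, followed by the normalization of the image. It applies to $\varphi\circ\Pi$ for any proper mapping $\varphi$ of $\E$, but it does not make $\varphi$ injective or immersive.

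The tetrablock is $\C$-convex by a result of Zwonek \cite[Corollary 4.2]{Zwo}, which corrects the final remark of the arXiv version of \cite{Kos}. We show that this property of the target alone forces rigidity, in every codimension.

\begin{theorem}\label{main}
Let $G\subset\C^N$ be a non-degenerate $\C$-convex domain, with $N$ arbitrary. A holomorphic mapping $\varphi:\E\to G$ is proper if and only if there is a linear fractional mapping $\psi:G\to\E$ with $\psi\circ\varphi=\id_{\E}$.
\end{theorem}

Thus a proper $\varphi$ is an embedding onto a holomorphic retract of $G$, and it preserves the Carath\'eodory and Kobayashi distances. For $N=3$ it is a projective transformation of $\E$ onto $G$, and the case $G=\E$ is Kosi\'nski's theorem. The analogous statement for $\mathcal R_{II}$ is false: $z\mapsto z\otimes z$ maps it properly into a matrix ball and is not injective. Rigidity theorems for symmetric domains in positive codimension, such as that of Tsai \cite{Tsa}, accordingly restrict the rank of the target.

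Theorem~\ref{main} is a special case of a stronger result. Put $w\bullet w=\sum w_j^2$, let $L_n=\{w\in\C^n:\|w\|<1,\ 2\|w\|^2<1+|w\bullet w|^2\}$ be the Lie ball, and define
$$\E_n:=\{(w_1,\ldots,w_{n-1},w\bullet w):\ w\in L_n\}.$$
Up to a polynomial change of coordinates these are the domains of \cite{GZ}. The linear map $x\mapsto(x_1+ix_2,x_1-ix_2,x_3)$ takes $\E_3$ onto $\E$. The boundary of $\E_n$ is a smooth hypersurface outside a closed set of $(2n-1)$-dimensional measure zero.

\begin{theorem}\label{general}
Let $n\geq3$, let $G\subset\C^N$ be a non-degenerate $\C$-convex domain and let $\varphi:\E_n\to G$ be holomorphic. The following are equivalent:
\begin{enumerate}[a)]
\item $\varphi$ is proper;
\item there is a set $A$ of smooth points of $\partial\E_n$, of positive surface measure, such that $\varphi(x)$ leaves every compact subset of $G$ as $x$ tends non-tangentially to any point of $A$;
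\item there is a linear fractional mapping $\psi:G\to\E_n$ with $\psi\circ\varphi=\id_{\E_n}$.
\end{enumerate}
\end{theorem}

The tetrablock is not biholomorphic to a convex domain \cite{EKZ}. Part b) of the next result strengthens this. A smoothly bounded pseudoconvex domain with no proper embedding into a bounded convex domain was constructed by Sibony \cite{Sib}.

\begin{corollary}\label{convex}
Let $n\geq3$.

a) A holomorphic mapping of $\E_n$ into a finite product of non-degenerate $\C$-convex domains is proper if and only if one of its components has a linear fractional left inverse.

b) There is no proper holomorphic mapping of $\E_n$ into a non-degenerate convex domain in any $\C^N$.
\end{corollary}

We also obtain the following classification, whose case $m=n$ is due to Kosi\'nski for $n=3$ and to Ghosh and Zwonek in general.

\begin{corollary}\label{between}
Let $3\leq m\leq n$. Every proper holomorphic mapping $\E_m\to\E_n$ is the inclusion $x\mapsto(x_1,\ldots,x_{m-1},0,\ldots,0,x_m)$ followed by a projective automorphism of $\E_n$.
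\end{corollary}

In Remark~\ref{sharp} we show that $\C$-convexity cannot be weakened to linear convexity, and that neither non-degeneracy nor the condition $n\geq3$ can be dropped. By Example~\ref{wild}, the mappings in Theorem~\ref{main} need not extend continuously to the boundary.

The proof begins with ideas of Mok and Tsai \cite{MT}: we take Fatou limits on the analytic discs in the boundary, consider hyperplanes supporting their images, and prove that the relations holding on these discs depend rationally on the disc. We then use the branching of $L_n\to\E_n$. Almost every boundary disc touches the branch locus, and a supporting affine function vanishes at the point of contact to order two. This is the largest order that Koebe's theorem allows, and the rigidity comes from this extremality.

\bigskip

We write $\mathbb D$ for the unit disc, $\C_+$ for the upper half-plane and $e_1,\ldots,e_n$ for the standard basis. A \emph{ray} is a closed half-line in $\C$ starting at $0$. A function on a subset of $\C^n$ is \emph{even} if it is even in $z_n$. For vectors we put $a\cdot b=\sum a_jb_j$. All limits in $t$ are taken as $t\to0^+$.

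\section{Boundary values on the tube over the light cone}

From now on $n\geq3$. Put
$$\langle z,w\rangle=z_1w_1-z_2w_2-\ldots-z_nw_n,\qquad q(z)=\langle z,z\rangle,$$
$$C=\{y\in\R^n:\ q(y)>0,\ y_1>0\},\qquad T=\R^n+iC.$$
We write $z'=(z_1,\ldots,z_{n-1})$ and identify $z'$ with $(z',0)$. Define
$$\Lambda(z)=(z',q(z)),\qquad \mathcal D_n=\Lambda(T).$$
The Cayley transform
$$z=\frac{(i(1-w\bullet w),2w_2,\ldots,2w_n)}{1-2w_1+w\bullet w}$$
maps $L_n$ biholomorphically onto $T$, and $q(z)=-(1+2w_1+w\bullet w)/(1-2w_1+w\bullet w)$. Hence $\mathcal D_n$ is the image of $\E_n$ under a projective transformation, and we may work with $\mathcal D_n$.

Let $M=\R^{n-1}\times\{0\}$, $C_0=C\cap M$, $T_0=M+iC_0$ and $S=\{\eta\in C_0:q(\eta)=1\}$. For $\eta\in S$ the vectors $\eta^\pm=\eta\pm e_n$ lie in $\partial C$. We denote the set of all these vectors by $\Xi$. For $u\in M$ put
\begin{equation}\label{qu}
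q_u(z)=q(z-u)=q(z)-2\langle z',u\rangle+q(u).
\end{equation}
This is an affine function of $\Lambda(z)$ without zeros in $T$. We shall use three elementary facts.
\begin{enumerate}[(L1)]
\item If $\xi\in\partial C\setminus\{0\}$, then $T+\C\xi=\{z:\im\langle z,\xi\rangle>0\}$.
\item If $\xi,\tilde\xi\in\partial C$ are linearly independent, then $\langle\xi,\tilde\xi\rangle>0$ and $\C_+\xi+\C_+\tilde\xi\subset T$.
\item A polynomial vanishing on $\C\xi$ for all $\xi$ in a subset of $\Xi$ of positive measure is divisible by $q$. (Here the irreducibility of $q$, hence $n\geq3$, is used.)
\end{enumerate}

The mapping $\Lambda$ is proper on $\C^n$, is locally biholomorphic where $z_n\neq0$, and satisfies $\Lambda^{-1}(\mathcal D_n)=T$. So the points
\begin{equation}\label{faces}
\Lambda(u+\zeta\eta^+),\qquad u\in M,\ \eta\in S,\ \zeta\in\C_+,
\end{equation}
form a smooth hypersurface which is open, dense and of full measure in $\partial\mathcal D_n$. The curves $t\mapsto\Lambda(u+\zeta\eta^++ite_1)$ approach it non-tangentially.

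Let $h\in H^\infty(T)$. By Fatou's theorem for tubes \cite[Chapter III, \S5]{SW}, for almost every $p\in\R^n$ the functions $W\mapsto h(p+tW)$ converge locally uniformly on $T$ to a constant $h^*(p)$. If $h^*=0$ on a set of positive measure, then $h\equiv0$, as one sees on the half-planes $p+\C_+e_1$. The same applies to $h|_{T_0}$, whose boundary value at $u\in M$ we denote by $h^\circ(u)$.

For almost every $(u,\xi)\in M\times\Xi$ the value $h^*(u+s\xi)$ exists for almost every $s\in\R$. The Poisson formula and dominated convergence then show that
$$h^{u,\xi}(\zeta):=\lim h(u+\zeta\xi+ite_1)$$
exists locally uniformly on $\C_+$. It is a bounded holomorphic function with boundary values $h^*(u+s\xi)$.

\begin{lemma}\label{indep}
If $\omega_1,\ldots,\omega_k\in H^\infty(T)$ are linearly independent over $\C[z]$, then for almost every $(u,\xi)\in M\times\Xi$ the functions $\omega_1^{u,\xi},\ldots,\omega_k^{u,\xi}$ are linearly independent over $\C[\zeta]$.
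\end{lemma}

\begin{proof}
We use the theorem of Weierstrass and Hurwitz: a holomorphic function on a polydisc which is rational in each variable separately is rational \cite[Chapter IX, \S5]{BM}. It implies the classical fact that a meromorphic function on a connected open set $O\subset\mathbb P^3$ containing a line is rational. Indeed, all nearby lines lie in $O$, so we can choose affine coordinates, centred at a point where the function is holomorphic, whose three axes and their nearby parallels lie in $O$.

Suppose the lemma is false. Since $z_1$ is an affine coordinate on each line $u+\C\xi$, there is a $d$ with the following property. If $\theta_1,\ldots,\theta_r$ is the list of the bounded functions $(z_1+i)^{-a}\omega_j$, $0\leq a\leq d$, $1\leq j\leq k$, then the $\theta_\mu^{u,\xi}$ are linearly dependent over $\C$ for a set of $(u,\xi)$ of positive measure.

Fix $\xi$ for which the set of such $u$ has positive measure, and fix $\zeta_1,\ldots,\zeta_r\in\C_+$. The bounded function $z\mapsto\det[\theta_\mu(z+\zeta_\kappa\xi)]$ has zero boundary values on a set of positive measure, so it vanishes identically. Hence the $\theta_\mu$ are linearly dependent on $T\cap(z+\C\xi)$ for every $z\in T$. Dependence means that the maximal minors of the matrix of Taylor coefficients of the functions $\zeta\mapsto\theta_\mu(z+\zeta\xi)$ vanish. These minors are homogeneous polynomials in $\xi$. By (L3), the $\theta_\mu$ are dependent on every \emph{null line} meeting $T$, that is, on every line $z+\C\xi$ with $z\in T$, $\xi\in\C^n\setminus\{0\}$ and $q(\xi)=0$.

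These lines form a connected complex manifold $X$. Take a minimal subfamily, say $\theta_1,\ldots,\theta_l$, which is dependent on all of them. On a generic line
\begin{equation}\label{relation}
\theta_l=\sum_{\mu<l}c_\mu\theta_\mu
\end{equation}
with unique constants $c_\mu$. By Cramer's rule the $c_\mu$ are meromorphic functions on $X$. Fix such a generic line $z^0+\C\xi$ with $z^0\in T$ and $\xi_1\neq0$. We claim that the functions $z\mapsto c_\mu(z+\C\xi)$, which are holomorphic near $z^0$, are rational.

Let $y\in\C^n$ satisfy $\langle y,\xi\rangle\neq0$. Then $\xi$ and $y$ lie in a three-dimensional subspace $E$ on which $q$ is non-degenerate. For $z$ near $z^0$ identify $z+E$ with the symmetric $2\times2$ matrices so that $q|_E$ becomes the determinant. The null lines in $z+E$ are then the sets $\{H:Ha=b\}$, where $a,b\in\C^2$, $a\neq0$, and they are parametrized by $[a:b]\in\mathbb P^3$. Those meeting $T$ form a connected open set, and those passing through a fixed point form a projective line. So $c_\mu$ is rational on this set. In particular, $c_\mu(z+\tau y+\C\xi)$ is rational in $\tau$. Letting $y$ run through a basis proves the claim.

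Now (\ref{relation}) becomes a relation $\sum r_j\omega_j=0$ with rational coefficients $r_j$. They are not all zero, because along the line $z^0+\C\xi$ the $c_\mu$ are constant and the functions $(z_1+i)^{-a}$ are linearly independent. This is a contradiction.
\end{proof}

\begin{lemma}\label{basis}
Let $V\subset H^\infty(T)$ be a non-zero finite-dimensional space of even functions. There are $\omega_1,\ldots,\omega_k\in V$, linearly independent over $\C[z]$, and an even polynomial $\Delta$ with $\Delta|_M\not\equiv0$, such that every $h\in V$ satisfies $\Delta h=\sum P_j\omega_j$ with unique even polynomials $P_j$.
\end{lemma}

\begin{proof}
Start with a basis of $V$. If its elements satisfy a non-trivial polynomial relation, then the even and odd parts of the coefficients also give relations. Dividing a non-trivial one by a power of $z_n$, we get a relation with even coefficients, one of which does not vanish identically on $M$. Discard the corresponding element and repeat as long as possible. Let $\Delta$ be the product of the coefficients used.
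\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{general}}

Throughout this section $G$ is a non-degenerate $\C$-convex domain, $\varphi:\mathcal D_n\to G$ satisfies condition b) of Theorem~\ref{general}, and $f=\varphi\circ\Lambda$. We need two standard properties of $\C$-convex domains \cite[Theorems 2.3.9 and 2.3.6]{APS}.
\begin{enumerate}[(C1)]
\item Every point outside $G$ is a zero of an affine function having no zeros in $G$.
\item If $\ell,\tilde\ell$ are non-proportional affine functions without zeros in $G$, then $\tilde\ell/\ell$ maps $G$ onto a simply connected domain in $\C\setminus\{0\}$.
\end{enumerate}
We call $\ell,\tilde\ell$ a \emph{slit pair} if this domain is the complement of a ray. By simple connectivity, it suffices that it contain the complement of a ray.

Put $z_0=ie_1$, and let $K$ be the set of affine functions $\ell$ without zeros in $G$ such that $\ell(f(z_0))=1$. It is compact. By (C2), each $\ell\in K$ has a logarithm on $G$. For $u\in M$, Koebe's theorem and the Schwarz lemma show that $\kappa(\zeta)=\ell(f(u+\zeta e_1))$ satisfies $|\kappa'(\zeta)|\leq2|\kappa(\zeta)|/\im\zeta$. Therefore
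\begin{equation}\label{koebe}
|\ell(f(u+ite_1))|\geq t^2\,|\ell(f(u+ie_1))|,\qquad 0<t\leq1.
\end{equation}

We next pass to bounded functions, as in \cite{NPZ}. By (C1) and non-degeneracy, we may assume that the coordinate functions have no zeros in $G$. The $j$-th of them maps $G$ onto a simply connected domain, on which a branch of the square root omits a disc with some centre $b_j$. The function $\chi=\prod_j(\sqrt{f_j}-b_j)^{-2}$ is even and has no zeros, and $\chi\,(\ell\circ f)$ is bounded for every affine $\ell$. Apply Lemma~\ref{basis} to the space $V$ of all these functions. With $\omega=(\omega_1,\ldots,\omega_k)$ we get
\begin{equation}\label{rep}
\Delta\,\chi\,(\ell\circ f)=P^\ell\cdot\omega,
\end{equation}
where $P^\ell$ is a uniquely determined vector of even polynomials, linear in $\ell$.

Call $(u,\eta)\in M\times S$ \emph{regular} if the following hold for both $\xi=\eta^\pm$:
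\begin{itemize}
\item for all $h\in V$, the value $h^\circ(u)$ exists, and $h^*(u+s\xi)$ exists for almost every $s$;
\item $\Delta(u)\chi^\circ(u)\neq0$ and $\chi^{u,\xi}\not\equiv0$;
\item the components of $\omega^{u,\xi}$ are linearly independent over $\C[\zeta]$.
\end{itemize}
By Section 2, almost every pair is regular. Put
$$K_{u,\eta}=\{\ell\in K:\ P^\ell=0\text{ on }u+\C\eta^+\},\qquad Z=\{(u,\eta):\ K_{u,\eta}\neq\emptyset\}.$$
The set $Z$ is closed. By evenness, $\eta^+$ may be replaced here by $\eta^-$.

\begin{lemma}\label{support}
The set $Z$ has positive measure.
\end{lemma}

\begin{proof}
Let $(u,\eta)$ be regular and $\xi=\eta^+$. By Hurwitz's theorem $\chi^{u,\xi}$ has no zeros, so $f(u+\zeta\xi+ite_1)$ converges locally uniformly to a holomorphic mapping $F:\C_+\to\overline G$. By condition b), $F(\C_+)$ meets $\partial G$ for a set of $(u,\eta)$ of positive measure. In that case (C1) gives an $\ell\in K$ vanishing at a point of $F(\C_+)$. For any such $\ell$, Hurwitz's theorem yields $\ell\circ F\equiv0$. Hence $P^\ell(u+\zeta\xi)\cdot\omega^{u,\xi}(\zeta)\equiv0$, and $\ell\in K_{u,\eta}$ by regularity.
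\end{proof}

\begin{lemma}\label{local}
Let $(u,\eta)$ be regular and let $\ell\in K_{u,\eta}$.

a) For $\xi=\eta^\pm$ and almost every $s\in\R$ there is $c\neq0$ such that
$$t^{-1}\ell(f(u+s\xi+tW))\to c\,\langle W,\xi\rangle\quad\text{locally uniformly on }T.$$

b) There are $c\neq0$ and a quadratic form $Q$, positive on $C_0$, such that
$$t^{-2}\ell(f(u+tW))\to c\,Q(W)\quad\text{locally uniformly on }T_0.$$
\end{lemma}

\begin{proof}
Choose linear coordinates $(\zeta,y_1,\ldots,y_{n-1})$ of $W\in\C^n$ in which $\xi=(1,0,\ldots,0)$ and $y_1=\langle W,\xi\rangle$. Since $P^\ell\neq0$, we can write
$$P^\ell(u+W)=\sum_{|\alpha|\geq m}P_\alpha(\zeta)y^\alpha$$
with $m\geq1$ as large as possible. Put $A_\alpha=P_\alpha\cdot\omega^{u,\xi}$. By regularity and the boundary uniqueness theorem, the boundary values $A_\alpha(s)$ are non-zero almost everywhere unless $P_\alpha=0$. For almost every $s$, with $p=u+s\xi$, formula (\ref{rep}) gives
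$$t^{-m}\ell(f(p+tW))\to\frac1{\Delta(p)\chi^*(p)}\sum_{|\alpha|=m}A_\alpha(s)y^\alpha .$$
The limit is not identically zero, so by Hurwitz's theorem it has no zeros in $T$. It is homogeneous and invariant under translation by $\C\xi$, so by (L1) it has no zeros outside $\{y_1=0\}$. Hence it equals $c\langle W,\xi\rangle^m$ with $c\neq0$.

It follows that $P_\alpha=0$ when $|\alpha|=m$ and $\alpha\neq(m,0,\ldots,0)$. So the part of degree $m$ of $P^\ell(u+W)$ is a constant vector times $\langle W,\xi\rangle^m$. This part is even, while $\xi_n\neq0$. Therefore it is zero, and $P^\ell$ vanishes at $u$ to order at least $m+1$.

By (\ref{rep}), the functions $t^{-m-1}\ell(f(u+tW))$ converge on $T_0$ to a homogeneous polynomial $Q_1$ of degree $m+1$. Inequality (\ref{koebe}) forces $m=1$ and $Q_1\not\equiv0$. This proves a).

By Hurwitz's theorem $Q_1$ has no zeros in $\pm T_0$. For $Y,\tilde Y\in C_0$ we thus have $Q_1(Y)=-Q_1(iY)\neq0$, and both roots of $\zeta\mapsto Q_1(\zeta Y+\tilde Y)$ are real. So $Q_1(\tilde Y)/Q_1(Y)$ is real, and it is positive because $C_0$ is connected. This proves b).
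\end{proof}

\begin{remark}\label{slit}
Suppose that $\ell,\tilde\ell\in K$ have limits as in a) at the same point $p\in\R^n$, with different $\xi,\tilde\xi\in\Xi$. Then they form a slit pair. Indeed, $(\tilde\ell/\ell)(f(p+tW))$ tends to a non-zero multiple of $\langle W,\tilde\xi\rangle/\langle W,\xi\rangle$. By (L2) the limit takes all values outside a ray, and by Hurwitz's theorem so does $\tilde\ell/\ell$.
\end{remark}

We now show that the supporting function depends on $u$ only. Put
$$K_u=\{\ell\in K:\ q_u\text{ divides }P^\ell\},\qquad U=\{u\in M:\ K_u\neq\emptyset\}.$$
By (L3) we have $K_u=\bigcap_{\eta\in S}K_{u,\eta}$. In particular, $u\mapsto K_u$ has closed graph.

\begin{lemma}\label{slope}
The set $U$ has positive measure. For almost every $(u,\eta)\in Z$ we have $K_{u,\eta}=K_u$, and this set has exactly one element.
\end{lemma}

\begin{proof}
Fix real coordinates on the space of affine functions. Let $\ell^1_{u,\eta}$ and $\ell^2_{u,\eta}$ be the lexicographically smallest and largest elements of $K_{u,\eta}$. They are Borel functions on $Z$. For regular $(u,\eta)\in Z$, Lemma~\ref{local}b) lets us add a real constant to a branch of $\arg\ell^j_{u,\eta}$ on $G$ so that the resulting function $\beta^j_{u,\eta}$ satisfies
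\begin{equation}\label{beta}
\beta^j_{u,\eta}(f(u+t\zeta Y))\to2\arg\zeta,\qquad \zeta\in\C_+,\ Y\in C_0 .
\end{equation}
Here $\arg\zeta\in(0,\pi)$.

For $\eta,\tilde\eta\in S$ put $Y=\eta+\tilde\eta$. Then
\begin{equation}\label{meet}
u+s\eta^+=(u+sY)-s\tilde\eta^-.
\end{equation}
By Lemma~\ref{local}a), Remark~\ref{slit} and Fubini's theorem, for almost every $(\eta,\tilde\eta)$ there is a sequence $s_\mu\to0^+$ with the following property. For almost every $u$ such that $(u,\eta)$ and $(u+s_\mu Y,\tilde\eta)$ lie in $Z$, the functions $\ell^1_{u,\eta}$ and $\ell^2_{u+s_\mu Y,\tilde\eta}$ form a slit pair. The oscillation of
$$\Theta_\mu=\beta^2_{u+s_\mu Y,\tilde\eta}-\beta^1_{u,\eta}$$
on $G$ is then $2\pi$. So for $w\in G$ and $\zeta\in\C_+$,
\begin{equation}\label{osc}
\Theta_\mu(w)\geq\Theta_\mu(f(u+s_\mu\zeta Y))-2\pi .
\end{equation}

Fix $w$ and $\zeta$, and regard both sides as functions of $u$ on the set where $(u,\eta)$ and $(u,\tilde\eta)$ lie in $Z$. Translation is continuous for local convergence in measure. Hence the part of this set on which $(u+s_\mu Y,\tilde\eta)\notin Z$ has locally measure tending to zero, and the left side of (\ref{osc}) tends locally in measure to $\beta^2_{u,\tilde\eta}(w)-\beta^1_{u,\eta}(w)$. On the right side write
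$$u+s_\mu\zeta Y=(u+s_\mu Y)+s_\mu(\zeta-1)Y.$$
The convergence in (\ref{beta}) holds locally in measure in $u$, and this is not affected by bounded translations of $u$. We conclude that for almost every such $u$
$$\beta^2_{u,\tilde\eta}(w)-\beta^1_{u,\eta}(w)\geq2\arg(\zeta-1)-2\arg\zeta-2\pi .$$
The right side tends to $0$ as $\zeta\to1/2$. Using countably many $\zeta$ and $w$, we get $\beta^2_{u,\tilde\eta}\geq\beta^1_{u,\eta}$ on $G$.

Exchanging the roles of $(\ell^1,\eta)$ and $(\ell^2,\tilde\eta)$ gives the opposite inequality. So $\ell^2_{u,\tilde\eta}/\ell^1_{u,\eta}$ has constant argument, and by the normalization in $K$ it equals $1$. Thus for almost every $u$ whose section $Z_u\subset S$ has positive measure there is an $\ell$ with $K_{u,\eta}=\{\ell\}$ for almost every $\eta\in Z_u$. By (L3), $K_u=\{\ell\}$. Lemma~\ref{support} finishes the proof.
\end{proof}

For $u\in U$ let $\ell_u$ be the lexicographically smallest element of $K_u$, and put
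$$R_u=\frac{P^{\ell_u}}{q_u},\qquad g_u=\frac{\ell_u\circ f}{q_u}.$$
Then $g_u$ is holomorphic and without zeros in $T$, and $\Delta\chi g_u=R_u\cdot\omega$. Since the graph of $u\mapsto K_u$ is closed, $\ell_u$ and $R_u$ are continuous on $U$ at each point where $K_u$ has one element.

For almost every $(u,v)\in U\times U$ the functions $\ell_u,\ell_v$ form a slit pair. Indeed, by (\ref{meet}), the identity $u+s\eta^+=(u+s(\eta-\tilde\eta))+s\tilde\eta^+$ and Remark~\ref{slit}, this is so for almost all $(u,s,\eta,\tilde\eta)$ such that $u$ and $v=u+s(\eta\pm\tilde\eta)$ lie in $U$. Moreover, on the set $\{s\neq0,\ \eta\neq\tilde\eta\}$ the mappings $s(\eta\pm\tilde\eta)$ are submersions onto $M\cap\{\pm q>0\}$.

Let $U_0$ be the set of those density points $u\in U$ for which $K_u$ has one element, $(u,\eta)$ is regular for almost every $\eta$, and $\ell_u,\ell_v$ form a slit pair for almost every $v\in U$. Then $U\setminus U_0$ has measure zero. For $u\in U_0$, Lemma~\ref{local}b) gives $R_u(u)\cdot\omega^\circ(u)\neq0$. So for $v\in U$ we may define
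\begin{equation}\label{rho}
\rho_u(v)=\frac{R_v(u)\cdot\omega^\circ(u)}{R_u(u)\cdot\omega^\circ(u)}=\lim\frac{g_v}{g_u}(u+tW),\qquad W\in T_0 .
\end{equation}
The function $\rho_u$ is continuous on $U$ at the points of $U_0$, and $\rho_u(u)=1$.

\begin{lemma}\label{null}
Let $u,v\in U_0$. Assume that $\nu:=v-u\in\partial C\setminus\{0\}$ and $\rho:=\rho_u(v)\neq0$. Then $\ell_v/(\rho\ell_u)$ takes no real values on $G$, and $g_v=\rho g_u$.
\end{lemma}

\begin{proof}
On $T$ consider
$$\gamma=\frac{g_v}{\rho g_u},\qquad \Phi_0=\frac{q_v}{q_u}=1-\frac{2\langle z-u,\nu\rangle}{q_u},\qquad \Phi=\gamma\Phi_0=\frac{\ell_v}{\rho\ell_u}\circ f .$$
We have $\Phi_0(u+ite_1)=1+2i\nu_1/t$ and $\gamma(u+ite_1)\to1$. So $\Phi_0$ and $\Phi$ are non-constant and take some values in $\C_+$.

\emph{Step 1: $\Phi_0$ and $\Phi$ map $T$ into $\C_+$.} Since $q(\nu)=0$,
\begin{equation}\label{pencil}
(1-s)q_u+sq_v=q_{u+s\nu},\qquad s\in\R .
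\end{equation}
Together with (L1), this shows that $\Phi_0$ takes no real values.

Let $\tilde v\in U$ be such that $\ell_u,\ell_{\tilde v}$ form a slit pair and $c:=q_u(\tilde v)\rho_u(\tilde v)\neq0$. By (\ref{rho}),
$$t^2\,\frac{\ell_{\tilde v}}{\ell_u}(f(u+t\zeta e_1))\to c\,\zeta^{-2},\qquad\zeta\in\C_+ .$$
By Hurwitz's theorem, the ray omitted by $\ell_{\tilde v}/\ell_u$ must be the one through $c$. Now $v$ is a density point of $U$ and a smooth point of $M\cap\{q_u=0\}$. So it is a limit of such points $\tilde v$ with $q_u(\tilde v)>0$, and also of such points with $q_u(\tilde v)<0$. Hence the non-constant function $\ell_v/(\rho\ell_u)$ omits both real half-lines on $G$. This completes Step 1 and proves the first assertion.

\emph{Step 2: $\gamma(p+ite_1)\to1$ for almost every $p$ on each of the real cones $\{q_u=0\}$ and $\{q_v=0\}$ in $\R^n$.} Let $(u,\eta)$ be regular and $\xi=\eta^\pm$. The vectors $R_u(u)$ and $R_v(u)$ are non-zero, so neither the numerator nor the denominator of
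$$\Gamma(\zeta)=\frac{R_v(u+\zeta\xi)\cdot\omega^{u,\xi}(\zeta)}{\rho\,R_u(u+\zeta\xi)\cdot\omega^{u,\xi}(\zeta)}$$
vanishes identically. Outside a discrete set, $\Gamma$ is the limit of $\gamma(u+\zeta\xi+ite_1)$. By Step 1 we have $|\arg\gamma|<\pi$. A normal family argument therefore shows that $\Gamma$ has a holomorphic logarithm on $\C_+$ with $|\im\log\Gamma|\leq\pi$.

For almost every $s\in\R$ the boundary value $\Gamma(s)$ exists and is non-zero, and for $W\in T$
$$\gamma(u+s\xi+tW)\to\Gamma(s),\qquad t\,\Phi_0(u+s\xi+tW)\to-\frac{\langle\xi,\nu\rangle}{\langle W,\xi\rangle}.$$
The last function takes all values in $\C_+$, while $\im\Phi>0$. Hence $\Gamma(s)>0$. So the bounded harmonic function $\im\log\Gamma$ has zero boundary values, and $\Gamma$ is a constant. By regularity, $R_v=\Gamma\rho R_u$ on $u+\C\xi$. Evaluating at $u$ and using (\ref{rho}), we get $\Gamma=1$.

This proves the claim for the cone $\{q_u=0\}$ and shows that $R_v=\rho R_u$ on it. The point $v$ lies on this cone, so $\rho R_u(v)=R_v(v)\neq0$. We may therefore repeat the argument on the lines through $v$, with $-1/\Phi$, $-1/\Phi_0$ and $1/\gamma$ in place of $\Phi$, $\Phi_0$ and $\gamma$. Evaluation at $v$ shows that the constant is again $1$.

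\emph{Step 3: $\gamma\equiv1$.} We combine the Herglotz representation with Hopf's lemma, as Burns and Krantz do in \cite{BK}. For almost every $x\in\R^n$ the line $x+\R e_1$ meets the two cones in four distinct points, at each of which the limit in Step 2 holds. Restrict $\Phi$ and $\Phi_0$ to the half-plane $x+\zeta e_1$, $\zeta\in\C_+$. Then
$$\Phi_0=1+\frac{m_1}{s_1-\zeta}+\frac{m_2}{s_2-\zeta},\qquad s_j\in\R,\ m_j>0 .$$
Since $\gamma\to1$ at $s_j$, the Herglotz measure of $\Phi$ has mass $m_j$ at $s_j$. Hence $\im(\Phi-\Phi_0)\geq0$. At a real zero $s_0$ of $\Phi_0$ we also have $\gamma\to1$, so $(\Phi-\Phi_0)(s_0+it)=o(t)$. By Hopf's lemma $\Phi-\Phi_0$ is constant, hence zero. So $\gamma=1$ on $\R^n+ie_1$, and thus on $T$.
\end{proof}

We can now construct the left inverse.

\begin{proof}[Proof of Theorems~\ref{general} and \ref{main}]
Clearly a) implies b). Condition c) implies a), since $\varphi^{-1}(L)\subset\psi(L)$ for every compact $L\subset G$. Assume b). For $u\in U_0$ put
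$$\lambda_u=q_u(z_0)\,\ell_u,\qquad \hat g_u=g_u/g_u(z_0),$$
so that $\lambda_u\circ f=\hat g_uq_u$. For $u\notin U_0$ put $\lambda_u=0$ and $\hat g_u=0$.

Fix a non-zero $\nu\in M\cap\partial C$. Almost every line $J\subset M$ parallel to $\nu$ meets $U\setminus U_0$ in a set of length zero. Suppose that such a line meets $U$ in a set of positive length. Then some $u\in J\cap U_0$ is a limit of points $v=u+s\nu\in U_0$ with $s>0$. As $\rho_u(v)\to1$, Lemma~\ref{null} applies to one of these pairs $u,v$. For every $s\in\R$ the function
$$\ell=(1-s)\ell_u+s\,\ell_v/\rho$$
then has no zeros in $G$. By (\ref{pencil}) it satisfies $\ell\circ f=g_uq_{u(s)}$, where $u(s)=u+s(v-u)$. So $P^\ell=q_{u(s)}R_u$, and a multiple of $\ell$ belongs to $K_{u(s)}$. Consequently $J\subset U$, and whenever $u(s)\in U_0$ we have
\begin{equation}\label{line}
\hat g_{u(s)}=\hat g_u,\qquad \lambda_{u(s)}=q_u(z_0)\big((1-s)\ell_u+s\,\ell_v/\rho\big).
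\end{equation}

Thus, for each $z\in T$, the function $u\mapsto\hat g_u(z)$ is almost everywhere constant on almost every line parallel to $\nu$. Such vectors $\nu$ span $M$, so this function is almost everywhere constant on $M$. Taking $z=z_0$ and using Lemma~\ref{slope}, we see that $U_0$ has full measure. Taking a countable dense set of $z$, we find $g\in\mathcal O(T)$ without zeros such that
\begin{equation}\label{common}
\lambda_u\circ f=g\,q_u\quad\text{for almost every }u\in M .
\end{equation}

The mapping $u\mapsto\lambda_u$ is locally bounded. By (\ref{line}), $\partial_\nu^2\lambda=0$ in the sense of distributions for every $\nu\in M$ with $q(\nu)=0$. Hence
$$\partial_j\partial_l\lambda=0\quad(j\neq l),\qquad \partial_1^2\lambda=-\partial_2^2\lambda=\ldots=-\partial_{n-1}^2\lambda .$$
Since $n-1\geq2$, all third derivatives of $\lambda$ vanish. So there are affine functions $a_0,\ldots,a_n$ on $\C^N$ such that, with $a'=(a_1,\ldots,a_{n-1})$,
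\begin{equation}\label{quadratic}
\lambda_u=a_n-2\langle a',u\rangle+a_0\,q(u)\quad\text{for almost every }u .
\end{equation}
Comparing (\ref{qu}), (\ref{common}) and (\ref{quadratic}), we get
$$a_0\circ f=g,\qquad (a',a_n)\circ f=g\,\Lambda .$$
In particular, $a_0,\ldots,a_n$ are linearly independent. By Hurwitz's theorem the right side of (\ref{quadratic}) has no zeros in $G$ for every $u\in M$. Putting $u=se_1$, dividing by $s^2$ and letting $s\to\infty$, we see that $a_0$ has none either.

So $\psi=(a',a_n)/a_0$ is an open linear fractional mapping on $G$, and $\psi\circ\varphi=\id$. The domain $\psi(G)$ contains $\mathcal D_n$ and misses every hyperplane $\{x_n-2\langle x',u\rangle+q(u)=0\}$. These hyperplanes contain the points (\ref{faces}), which are dense in $\partial\mathcal D_n$. Hence $\psi(G)=\mathcal D_n$, which proves c). Theorem~\ref{main} follows from the case $n=3$.
\end{proof}

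\section{Applications and examples}

\begin{proof}[Proof of Corollary~\ref{convex}]
\emph{a)} A mapping with a proper component is proper. Conversely, let $\varphi:\mathcal D_n\to G_1\times\ldots\times G_r$ be proper. For almost every $(u,\eta)$, each component of $\varphi$ has a limit $F_j$ as in the proof of Lemma~\ref{support}. By properness, $F_j(i)\in\partial G_j$ for some $j$. So Lemma~\ref{support} holds for one of the components. Condition b) was used only in that lemma, so this component has a linear fractional left inverse.

\emph{b)} If $G$ is convex, every $\ell\in K$ maps it into an open half-plane with $0$ on its boundary. Harnack's inequality gives $|\ell(f(u+ite_1))|\geq ct$ for $0<t\leq1$, with $c>0$. This contradicts Lemmas~\ref{support} and \ref{local}b).
\end{proof}

For Corollary~\ref{between} we need a projective description of $\mathcal D_n$. On $\C^{n+1}$, with coordinates $x=(x_0,x',x_n)$, consider the bilinear form
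$$B_n(x,y)=\langle x',y'\rangle-\tfrac12(x_0y_n+x_ny_0),$$
which has signature $(2,n-1)$ on $\R^{n+1}$. Identify $\C^n$ with the chart $\{x_0=1\}$ of $\mathbb P^n$. For $x=(1,\Lambda(z))$ one computes
$$B_n(x,\bar x)-|B_n(x,x)|=2q(\im z).$$
The left side is positive exactly when $\rea x$ and $\im x$ span a positive definite plane, and this is impossible if $x_0=0$. So the set where it is positive is the disjoint union of $\mathcal D_n$ and its complex conjugate. The two parts are distinguished by the sign of $\im x_1$ and exchanged by $x_1\mapsto-x_1$. Every real isometry of $B_n$ preserves or exchanges them. For $m\leq n$, the section of $\mathcal D_n$ by $\{x_m=\ldots=x_{n-1}=0\}$ is $\mathcal D_m$. Under the Cayley transform this is the inclusion in Corollary~\ref{between}.

\begin{lemma}\label{cconvex}
The domains $\mathcal D_n$ and $\E_n$ are $\C$-convex.
\end{lemma}

\begin{proof}
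A projective line meeting $\mathcal D_n$ lies in the projectivized complexification of a real four-dimensional subspace containing a positive definite plane. This subspace has signature $(2,2)$. By Witt's theorem, a projective automorphism of $\mathcal D_n$ moves the line into $\{x_3=\ldots=x_{n-1}=0\}$. It remains to use the $\C$-convexity of the tetrablock \cite{Zwo}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{between}]
Let $\varphi:\mathcal D_m\to\mathcal D_n$ be proper. By Lemma~\ref{cconvex}, Section 3 applies, with $T,M,q$ now referring to dimension $m$. The left inverse $\psi$ is induced by a surjective linear map $A:\C^{n+1}\to\C^{m+1}$. Let $A^*$ be its adjoint with respect to $B_n$ and $B_m$. Formula (\ref{quadratic}) reads
$$\lambda_u=-2B_n(\,\cdot\,,A^*y_u),\qquad y_u=(1,u',q(u)).$$

Consider the functions $B_n(\cdot,y)$, where $y\neq0$ is real and $B_n(y,y)=0$. They have no zeros in $\mathcal D_n$, because the orthogonal complement of a positive definite plane is negative definite. Their zero sets cover the dense subset (\ref{faces}) of $\partial\mathcal D_n$, and by compactness all of $\partial\mathcal D_n$. So in the proof of Lemma~\ref{support} we may take $\ell$ to be a multiple of such a function. By Lemma~\ref{slope}, $A^*y_u$ is a complex multiple of a real null vector for almost every $u$.

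Choosing $m+2$ of these $y_u$ in general position, we see that $A$ becomes real after multiplication by a constant. Moreover, $B_n(A^*y,A^*y)=cB_m(y,y)$ for some $c\in\R$. Here $c\neq0$, since real isotropic subspaces of $B_n$ have dimension at most two. The space $A^*\R^{m+1}$ thus has signature $(2,m-1)$ or $(m-1,2)$, so it contains a positive definite plane. On this space $B_m(Ax,Ax)=cB_n(x,x)$. As $\psi(\mathcal D_n)\subset\mathcal D_m$, we get $c>0$, and we may assume $c=1$.

By Witt's theorem, $A$ is a real isometry of $B_n$ followed by the projection that deletes $x_m,\ldots,x_{n-1}$. The isometry preserves $\mathcal D_n$, because the projection preserves the sign of $\im x_1$. After composing $\varphi$ with this automorphism, we have
$$\varphi(\Lambda(z))=(z',b(z),q(z)),\qquad z\in T,$$
with an even holomorphic mapping $b:T\to\C^{n-m}$. Since this point lies in $\mathcal D_n$,
\begin{equation}\label{fibre}
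\|\im b\|^2+(\im\tau)^2<q(\im z'),\qquad\text{where }\tau^2=z_m^2-b\bullet b .
\end{equation}

It remains to show that $b=0$. By (\ref{fibre}), on each half-plane $x+\zeta y$ with $x\in\R^m$, $y\in C$, the harmonic mapping $\im b$ is bounded by a multiple of $\im\zeta$. By reflection and Liouville's theorem it is a constant vector times $\im\zeta$. So $\im b(x+iy)$ is homogeneous of degree one in $y$. Its Hessians in $x$ and in $y$ add up to zero by pluriharmonicity, and they are homogeneous in $y$ of degrees $1$ and $-1$. Hence both vanish. Being bounded in $x$ and even, $\im b$ is a linear function of $y'$ alone. By (\ref{fibre}) it vanishes on the boundary of $C_0$, hence identically. So $b$ is a real constant, and (\ref{fibre}) at $z=ite_1$ gives $\|b\|<t$ for all $t>0$.
\end{proof}

\begin{example}\label{wild}
Edigarian \cite{Edi} proved that the hexablock is $\C$-convex. It is a bounded domain of the form $\{(a,x)\in\C\times\E:|a|^2<r(x)\}$, and his formula for $r$ gives $r(x)>|x_1x_2-x_3|$. Since $|x_1x_2-x_3|<1$ on $\E$, every holomorphic $h:\E\to\mathbb D$ defines a proper mapping
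$$x\mapsto\big((x_1x_2-x_3)h(x),\,x\big)$$
of $\E$ into the hexablock. So in Theorem~\ref{main} the mapping $\varphi$ need not be rational or continuous up to the boundary.
\end{example}

\begin{remark}\label{sharp}
Theorem~\ref{general} fails for $n=2$. The domain $\E_2$ is linearly equivalent to the symmetrized bidisc, which has the non-injective proper self-mapping $(z+w,zw)\mapsto(z^2+w^2,z^2w^2)$. Non-degeneracy is needed, since the pseudoconvex domain $\E$ embeds properly in some $\C^N$.

Finally, Theorem~\ref{main} fails for bounded \emph{linearly convex} targets, that is, for those satisfying only (C1), already when $N=4$. By \cite{AWY}, $x\in\E$ if and only if $p_x(z,w)=1-x_1z-x_2w+x_3zw$ has no zeros in $\overline{\mathbb D}{}^2$. Let
$$G=\{y\in\C^4:\ 1-y_1z^2-y_2w^2+y_3z^2w^2+2y_4zw\neq0\text{ on }\overline{\mathbb D}{}^2\}.$$
This set is open and linearly convex. Rescaling $(z,w)$ joins each of its points to $0$, so it is connected. It is bounded, since a polynomial of degree at most four, equal to $1$ at the origin and without zeros in $\overline{\mathbb D}{}^2$, is bounded there by $16$. The polynomial corresponding to
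$$\varphi(x)=(x_1^2,\ x_2^2,\ x_3^2,\ x_3-x_1x_2)$$
is $p_x(z,w)\,p_x(-z,-w)$. Hence $\varphi^{-1}(G)=\E$, and $\varphi:\E\to G$ is proper. But $\varphi(-x_1,-x_2,x_3)=\varphi(x)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AWY} A.~A. Abouhajar, M.~C. White, N.~J. Young, \emph{A Schwarz lemma for a domain related to $\mu$-synthesis}, J. Geom. Anal. \textbf{17} (2007), 717--750.

\bibitem{APS} M. Andersson, M. Passare, R. Sigurdsson, \emph{Complex convexity and analytic functionals}, Birkh\"auser, Basel, 2004.

\bibitem{BSS} E. Bi, Z. Shaaban, G. Su, \emph{Rigidity of proper holomorphic self-mappings of the hexablock}, arXiv:2507.16176.

\bibitem{BM} S. Bochner, W.~T. Martin, \emph{Several complex variables}, Princeton University Press, 1948.

\bibitem{BK} D.~M. Burns, S.~G. Krantz, \emph{Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary}, J. Amer. Math. Soc. \textbf{7} (1994), 661--676.

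\bibitem{Edi} A. Edigarian, \emph{Pentablock and hexablock are Lempert domains}, arXiv:2611.39953.

\bibitem{EKZ} A. Edigarian, \L. Kosi\'nski, W. Zwonek, \emph{The Lempert theorem and the tetrablock}, J. Geom. Anal. \textbf{23} (2013), 1818--1831.

\bibitem{GZ} G. Ghosh, W. Zwonek, \emph{$2$-proper holomorphic images of classical Cartan domains}, arXiv:2303.11940.

\bibitem{Kos} \L. Kosi\'nski, \emph{Geometry of quasi-circular domains and applications to tetrablock}, Proc. Amer. Math. Soc. \textbf{139} (2011), 559--569; arXiv:0908.3249.

\bibitem{MNT} N. Mok, S.-C. Ng, Z. Tu, \emph{Factorization of proper holomorphic maps on irreducible bounded symmetric domains of rank $\geq2$}, Sci. China Math. \textbf{53} (2010), 813--826.

\bibitem{MT} N. Mok, I-H. Tsai, \emph{Rigidity of convex realizations of irreducible bounded symmetric domains of rank $\geq2$}, J. Reine Angew. Math. \textbf{431} (1992), 91--122.

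\bibitem{NPZ} N. Nikolov, P. Pflug, W. Zwonek, \emph{An example of a bounded $\C$-convex domain which is not biholomorphic to a convex domain}, Math. Scand. \textbf{102} (2008), 149--155.

\bibitem{Sib} N. Sibony, \emph{Sur le plongement des domaines faiblement pseudoconvexes dans des domaines convexes}, Math. Ann. \textbf{273} (1986), 209--214.

\bibitem{SW} E.~M. Stein, G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\bibitem{Tsa} I-H. Tsai, \emph{Rigidity of proper holomorphic maps between symmetric domains}, J. Differential Geom. \textbf{37} (1993), 123--160.

\bibitem{Zwo} W. Zwonek, \emph{Geometric properties of the tetrablock}, Arch. Math. (Basel) \textbf{100} (2013), 159--165.

\end{thebibliography}

\end{document}
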